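# A direct proof that the kernels of Shubin Fourier integral operators are the Γ-Lagrangian distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappiello, Schulz and Wahlberg proved that the kernels of Fourier integral operators with quadratic phase and Shubin amplitude, associated with a symplectic matrix, are exactly the Γ-Lagrangian distributions of its twisted graph. Their proof goes through a composition calculus and a metaplectic factorization. We give a proof that uses only a translation of the integration variable, integration by parts and Fourier inversion. It works for every Lagrangian subspace and every Shubin class $\Gamma^m_\rho$, $0\le\rho\le1$. The factorization theorem and the phase space characterization of the kernels become short corollaries.

## 1. Introduction

### Known results

The main theorem of Cappiello, Schulz and Wahlberg [1, Theorem 7.2] states that
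$$
K^m(\chi)=I^m_\Gamma(\mathbb R^{2d},\Lambda'_\chi),\qquad \chi\in \mathrm{Sp}(d,\mathbb R),\quad m\in\mathbb R. \tag{1}
$$
The left side consists of oscillatory integrals, and the right side is defined by estimates on an FBI transform. Both definitions are recalled in Section 2.

The proof in [1], which is the only one I know of, has five stages.

1. The part of the phase that is quadratic in the fibre variable is eliminated (Proposition 3.2).
2. A composition theorem is proved, using Helffer's calculus [4] (Proposition 4.10).
3. Each operator is factored into a Weyl operator and a metaplectic operator (Theorem 4.15). This uses Hörmander's results for constant amplitudes [5] and a change of quantization.
4. Γ-Lagrangian distributions are shown to transform covariantly under metaplectic operators (Theorem 6.11). This uses the theory of Γ-conormal distributions in [2].
5. These results reduce (1) to the case $\chi=I$, which was proved in [2].

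For constant amplitudes and general quadratic phases, Pravda-Starov, Rodino and Wahlberg [6, Theorem 4.6] showed that the Gabor wave front set of the oscillatory integral lies in its Lagrangian.

### What is new

We prove (1) without any of the five stages, and without using any result of [1, 2, 4, 5, 6]. The entire proof is Section 3.

The new step is identity (8). After a translation along the critical set of the phase, the variables of the FBI transform that are tangent to the Lagrangian occur *only in the argument of the amplitude*. One nonstationary phase estimate then gives all the required bounds, with no normal form for the phase or the amplitude.

The converse inclusion uses known ideas, which we prove in the simple form needed here. They are the description of conormal distributions by a partial Fourier transform [2, Proposition 5.9], and a conic cutoff whose Schwartz error is absorbed into the amplitude ([4]; [1, Lemmas 4.2 and 4.4]).

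The argument proves more than (1):

* It covers every Lagrangian subspace of $T^*\mathbb R^n$, not only twisted graphs.
* It covers all $0\le\rho\le1$. In [1], (1) is proved for $\rho=1$ and the extension is asserted.
* It shows that the definition of the right side is independent of the auxiliary choices.

Section 4, which is not needed for (1), deduces the other two principal results of [1]. It also shows that the phase can be prescribed.

## 2. Definitions and statement

Fix $m\in\mathbb R$ and $0\le\rho\le1$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and recall Peetre's inequality $\langle x+y\rangle^s\lesssim\langle x\rangle^s\langle y\rangle^{|s|}$. The pairing $(u,g)$ of $\mathscr S'$ with $\mathscr S$ is conjugate linear in $g$. The symplectic form is $\sigma((x,\xi),(y,\eta))=y\cdot\xi-x\cdot\eta$.

On a Euclidean space, the Shubin class $\Gamma^m_\rho$ consists of the smooth functions with $|\partial^\alpha a(w)|\lesssim\langle w\rangle^{m-\rho|\alpha|}$ for all $\alpha$.

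**Oscillatory integrals.** A *phase* is a real quadratic form $\varphi(x,\theta)$ on $\mathbb R^n\times\mathbb R^N$, $N\ge0$, such that $\theta\mapsto\nabla\varphi(0,\theta)$ is injective. Here $\nabla$ is the full gradient, and this is the nondegeneracy condition of [1]. It says that the linear map
$$
C_\varphi=\{\nabla_\theta\varphi=0\}\ni(x,\theta)\longmapsto(x,\nabla_x\varphi(x,\theta))\in T^*\mathbb R^n \tag{2}
$$
is injective. The image $\Lambda_\varphi$ is a Lagrangian subspace. For $a\in\Gamma^m_\rho(\mathbb R^{n+N})$ put
$$
K_{\varphi,a}=\lim_{\varepsilon\to0}\int e^{i\varphi(\cdot,\theta)}a(\cdot,\theta)\,\tau(\varepsilon\theta)\,d\theta\quad\text{in }\mathscr S'(\mathbb R^n), \tag{3}
$$
where $\tau\in\mathscr S(\mathbb R^N)$ equals $1$ near $0$. If $N=0$, this means $e^{i\varphi}a$. The existence of the limit is standard, and it also follows from Section 3.2.

Let $K^m_\rho(\Lambda)$ be the set of all such $K_{\varphi,a}$ with $\Lambda_\varphi=\Lambda$.

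**Γ-Lagrangian distributions.** Every Lagrangian subspace has the form
$$
\Lambda=\{(x,Fx+\eta):x\in Y,\ \eta\in Y^\perp\}, \tag{4}
$$
where $Y\subset\mathbb R^n$ is a subspace and $F$ is a real symmetric matrix. One can arrange $FY\subset Y$, as is done in [1], but we do not require it.

Write $x=x'+x''$ with $x'\in Y$ and $x''\in Y^\perp$, and likewise for other vectors. Decompose phase space orthogonally:
$$
(x,\xi)=\lambda+\nu,\qquad \lambda=(x',\xi'')\in\Lambda_0:=Y\times Y^\perp,\qquad \nu=(x'',\xi')\in\Lambda_0^\perp .
$$
For a window $g\in\mathscr S(\mathbb R^n)\setminus\{0\}$, the modified FBI transform of [1, Definition 6.1] is
$$
\mathcal T^Y_gv(x,\xi)=(2\pi)^{-n/2}(v,g_{x,\xi}),\qquad g_{x,\xi}(y)=e^{i(y-x')\cdot\xi}g(y-x).
$$
A distribution $v\in\mathscr S'(\mathbb R^n)$ is *Γ-conormal* to $Y$ if, for every window,
$$
|\partial_\lambda^\alpha\,\mathcal T_g^Yv(\lambda+\nu)|\lesssim\langle\lambda\rangle^{m-\rho|\alpha|}\langle\nu\rangle^{-M}\qquad\text{for all }\alpha\text{ and all }M\ge0. \tag{5}
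$$

In [1], $|\lambda|$ is replaced by the distance from $\lambda+\nu$ to an arbitrary complement $V$ of $\Lambda_0$. This gives the same condition. Indeed, $V=\{A\nu+\nu\}$ for a linear map $A:\Lambda_0^\perp\to\Lambda_0$. The distance is therefore comparable to $|\lambda-A\nu|$, and Peetre's inequality applies.

Following [1, Definition 6.3], $I^m_\rho(\Lambda)$ is the space of all $e^{iFx\cdot x/2}v$ with $v$ Γ-conormal to $Y$.

**Theorem 1.** *Let $\Lambda\subset T^*\mathbb R^n$ be a Lagrangian subspace, written in any way in the form (4). Let $u\in\mathscr S'(\mathbb R^n)$ and $v=e^{-iFx\cdot x/2}u$. The following are equivalent.*

* *(a) $u\in K^m_\rho(\Lambda)$.*
* *(b) $u\in I^m_\rho(\Lambda)$, that is, $v$ satisfies (5) for every window.*
* *(c) $v$ satisfies (5) for one window.*
* *(d) $u=K_{\varphi_0,a}$ for some $a\in\Gamma^m_\rho(\mathbb R^n\times Y^\perp)$, where $\varphi_0(x,\theta)=\frac12Fx\cdot x+x''\cdot\theta$ and $\theta\in Y^\perp$.*

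Statement (1) is the equivalence (a)⇔(b) for $n=2d$, $\rho=1$ and
$$
\Lambda=\Lambda'_\chi=\{(x,y,\xi,-\eta):(x,\xi)=\chi(y,\eta)\}.
$$

## 3. Proof of Theorem 1

### 3.1. Reduction to $F=0$

Multiplying $K_{\varphi,a}$ by $e^{-iFx\cdot x/2}$ replaces $\varphi$ by the phase $\varphi-\frac12Fx\cdot x$ and leaves $a$ unchanged. The new phase parametrizes $\Lambda_0$ exactly when $\varphi$ parametrizes $\Lambda$. So we may assume that $F=0$, $\Lambda=\Lambda_0$ and $u=v$.

The implication (b)⇒(c) is trivial. So is (d)⇒(a), since $x''\cdot\theta$ is a phase parametrizing $\Lambda_0$. Two implications remain.

### 3.2. (a) implies (b)

Let $\Lambda_\varphi=\Lambda_0$ and $a\in\Gamma^m_\rho(\mathbb R^{n+N})$. Write $w=(y,\theta)$.

**Translation.** Let $c_\lambda\in C_\varphi$ be the point that (2) sends to $\lambda=(x',\xi'')$. It depends linearly on $\lambda$, and $|c_\lambda|\asymp|\lambda|$. Its first component is $x'$, and $\nabla\varphi(c_\lambda)=(\xi'',0)$. Since $\varphi$ is a quadratic form and $x'\cdot\xi''=0$,
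$$
\varphi(w+c_\lambda)=\varphi(w)+\big(w+\tfrac12c_\lambda\big)\cdot\nabla\varphi(c_\lambda)=\varphi(w)+y\cdot\xi''. \tag{6}
$$

For the moment replace $a$ by $a_\varepsilon=\tau(\varepsilon\theta)a$, so that all integrals converge absolutely. By definition,
$$
(K_{\varphi,a},g_{x,\xi})=\int e^{i\varphi(w)-i(y-x')\cdot\xi}\,a(w)\,\overline{g(y-x)}\,dw. \tag{7}
$$
Substituting $w+c_\lambda$ for $w$ and using (6), we get
$$
(K_{\varphi,a},g_{x,\xi})=\int e^{i\Phi_\nu(w)}\,a(w+c_\lambda)\,\overline{g(y-x'')}\,dw,\qquad\Phi_\nu(w)=\varphi(w)-y\cdot\xi'. \tag{8}
$$
The variable $\lambda$ now occurs only in $a(w+c_\lambda)$.

**Nonstationary phase.** The linear map
$$
(w,\nu)\longmapsto\big(y-x'',\ \nabla\Phi_\nu(w)\big)
$$
is injective. Indeed, if both components vanish, then $w\in C_\varphi$ and (2) sends $w$ to $(x'',\xi')=\nu$. Thus $\nu\in\Lambda_0\cap\Lambda_0^\perp=\{0\}$, and then $w=0$ because (2) is injective. Consequently
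$$
\langle(w,\nu)\rangle\lesssim\langle y-x''\rangle\,\langle\nabla\Phi_\nu(w)\rangle. \tag{9}
$$

The operator $L=\langle\nabla\Phi_\nu\rangle^{-2}(1-i\nabla\Phi_\nu\cdot\nabla_w)$ does not depend on $\lambda$ and satisfies $Le^{i\Phi_\nu}=e^{i\Phi_\nu}$. Integrating by parts $k$ times in (8) gives
$$
(K_{\varphi,a},g_{x,\xi})=\int e^{i\Phi_\nu(w)}\,({}^tL)^k\Big[a(w+c_\lambda)\,\overline{g(y-x'')}\Big]\,dw. \tag{10}
$$
The Hessian of $\Phi_\nu$ is a fixed matrix. Hence the coefficients of $L$ and all their $w$-derivatives are $O(\langle\nabla\Phi_\nu\rangle^{-1})$, uniformly in $\nu$. The coefficients of $({}^tL)^k$ are therefore $O(\langle\nabla\Phi_\nu\rangle^{-k})$.

Put $s=m-\rho|\alpha|$. For any $a\in\Gamma^m_\rho$, the derivative $\partial_\lambda^\alpha$ of the integrand in (10) is bounded by a constant times
$$
\langle w+c_\lambda\rangle^{s}\,\langle\nabla\Phi_\nu(w)\rangle^{-k}\langle y-x''\rangle^{-k}\ \lesssim\ \langle\lambda\rangle^{s}\,\langle(w,\nu)\rangle^{|s|-k}. \tag{11}
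$$
Here we used Peetre's inequality and (9).

For $\alpha=0$ this bound holds uniformly for the amplitudes $a_\varepsilon$, $0<\varepsilon\le1$, because they are bounded in $\Gamma^m_0$. They converge to $a$ pointwise with all derivatives. By dominated convergence, (10) holds for $a$ itself whenever $k>|m|+n+N$.

Given $\alpha$ and $M$, take $k>|m|+|\alpha|+M+n+N$. By (11) we may differentiate (10) under the integral sign, and integrating (11) in $w$ gives (5). This proves (b).

*Remark.* At $x=\xi=0$ we have $g_{x,\xi}=g$, and the bound on the integrand involves only finitely many seminorms of $g$. So the argument also shows that the limit (3) exists in $\mathscr S'$. By (10), the limit is unchanged if $\tau(\varepsilon\theta)$ is replaced by any family that is bounded in $\Gamma^0_0(\mathbb R^{n+N})$ and tends to $1$ pointwise with all derivatives.

### 3.3. (c) implies (d)

**The partial Fourier transform of $u$ is a symbol.** Let $\mathcal F$ be the unitary Fourier transform in the $Y^\perp$ variable. Put $b=\mathcal Fu$ and $h=\mathcal Fg$, both regarded as defined on $Y\times Y^\perp=\Lambda_0$. For $t=(t',t'')\in\Lambda_0$,
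$$
(\mathcal Fg_{x,\xi})(\lambda+t)=e^{i(t'\cdot\xi'-t''\cdot x'')}h(t).
$$
Since $(u,g_{x,\xi})=(b,\mathcal Fg_{x,\xi})$, the value $\mathcal T_g^Yu(\lambda+\nu)$ is the full Fourier transform of $b(\lambda+\cdot)\overline h$ at the point $(\xi',-x'')$. By (5) it is integrable in $\nu$. For each $\lambda$, Fourier inversion gives
$$
b(\lambda+t)\,\overline{h(t)}=(2\pi)^{-n/2}\int e^{i(t'\cdot\xi'-t''\cdot x'')}\,\mathcal T^Y_gu(\lambda+\nu)\,d\nu \tag{12}
$$
as distributions in $t$. The right side is continuous in $t$.

Fix $t_0$ with $h(t_0)\ne0$. By (12), $b$ is continuous near every point $\lambda+t_0$. So $b$ is continuous everywhere and (12) holds pointwise. Put $t=t_0$ and differentiate in $\lambda$ under the integral sign. Then (5) gives $b(\cdot+t_0)\in\Gamma^m_\rho$, hence $b\in\Gamma^m_\rho(\Lambda_0)$.

After absorbing a constant into $b$, we have
$$
u(x)=\int_{Y^\perp}e^{ix''\cdot\theta}\,b(x',\theta)\,d\theta
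$$
in the sense of (3). If $Y^\perp=\{0\}$ we are done. Otherwise we must make the amplitude a symbol in $x''$ as well.

**Extending the symbol.** We use the following elementary fact:
$$
b(p)\in\Gamma^m_\rho,\quad \psi\in\mathscr S\quad\Longrightarrow\quad b(p)\,\psi\big(q/\langle p\rangle\big)\in\Gamma^m_\rho\ \text{ jointly in }(p,q). \tag{13}
$$
By induction, a derivative of order $j$ of $\psi(q/\langle p\rangle)$ is a finite sum of terms $\beta(p)\tilde\psi(q/\langle p\rangle)$ with $\beta\in\Gamma_1^{-j}$ and $\tilde\psi\in\mathscr S$. So (13) follows from Leibniz' rule and the identity $\langle(p,q)\rangle=\langle p\rangle\,\langle q/\langle p\rangle\rangle$.

Choose $\psi\in C_c^\infty(Y^\perp)$ equal to $1$ on the unit ball, and split
$$
b(x',\theta)=a_1(x,\theta)+a_2(x,\theta),\qquad a_1=b(x',\theta)\,\psi\big(x''/\langle(x',\theta)\rangle\big).
$$
By (13), $a_1\in\Gamma^m_\rho$ and $a_2\in\Gamma_0^{|m|}$. On the support of $a_2$ we have $\langle(x',\theta)\rangle\le|x''|$. In particular $|\theta|\le|x|$ and $\langle(x,\theta)\rangle\le\sqrt2\,|x''|$ there. So $r=K_{\varphi_0,a_2}$ is an ordinary integral, and for every $k$
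$$
r(x)=\int e^{ix''\cdot\theta}\,|x''|^{-2k}(-\Delta_\theta)^ka_2(x,\theta)\,d\theta .
$$
The amplitude in this integral belongs to $\Gamma_0^{|m|-2k}$. Since $k$ is arbitrary, $r\in\mathscr S(\mathbb R^n)$.

Finally choose $\omega\in\mathscr S(Y^\perp)$ with $\int\omega=1$, and put
$$
a(x,\theta)=a_1(x,\theta)+e^{-ix''\cdot\theta}\,r(x)\,\omega(\theta).
$$
The last term is a Schwartz function, so $a\in\Gamma^m_\rho$. Moreover $K_{\varphi_0,a}=K_{\varphi_0,a_1}+r=u$. This proves (d), and with it Theorem 1 and (1). ∎

## 4. Consequences

### 4.1. Factorization and phase space characterization

Let $W(x,\xi)f(y)=e^{i(y-x/2)\cdot\xi}f(y-x)$, so that
$$
W(z)W(\tilde z)=e^{i\sigma(z,\tilde z)/2}\,W(z+\tilde z). \tag{14}
$$
In this subsection only, we use the following textbook facts [3, Chapters 2 and 4].

* For each symplectic matrix $\kappa$ there is a unitary operator $\mu(\kappa)$, unique up to a scalar, with $\mu(\kappa)W(z)=W(\kappa z)\mu(\kappa)$. We call such operators *metaplectic*. They are automorphisms of $\mathscr S$ and of $\mathscr S'$.
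* Weyl operators satisfy $\mu(\kappa)^{-1}b^w\mu(\kappa)=(b\circ\kappa)^w$.
* Partial Fourier transforms, normalized linear changes of variables and the operators $\mu(\chi)\otimes1$ are metaplectic. So is multiplication by $e^{iFx\cdot x/2}$, with $\kappa(x,\xi)=(x,\xi+Fx)$.

**Corollary 2.** *Let $V$ be any linear complement of the Lagrangian $\Lambda$, and let $g$ be any window. Then $u\in K^m_\rho(\Lambda)$ if and only if, for all $\alpha$ and $M$,*
$$
|\partial_\lambda^\alpha(u,W(\lambda)W(\nu)g)|\lesssim\langle\lambda\rangle^{m-\rho|\alpha|}\langle\nu\rangle^{-M},\qquad\lambda\in\Lambda,\ \nu\in V. \tag{15}
$$
*Consequently $\mu(\kappa)K^m_\rho(\Lambda)=K^m_\rho(\kappa\Lambda)$ for every symplectic $\kappa$.*

*Proof.* Condition (15) does not depend on $V$. Indeed, any other complement is $\{A\nu+\nu\}$ for a linear map $A:V\to\Lambda$. Since $\sigma$ vanishes on $\Lambda$, (14) gives
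$$
W(\lambda)W(A\nu+\nu)=e^{-i\sigma(A\nu,\nu)/2}\,W(\lambda+A\nu)W(\nu).
$$
The scalar factor does not depend on $\lambda$, so Peetre's inequality gives the claim.

By unitarity, (15) holds for $(u,g,\Lambda,V)$ exactly when it holds for $(\mu(\kappa)u,\mu(\kappa)g,\kappa\Lambda,\kappa V)$. Multiplication by $e^{-iFx\cdot x/2}$ therefore reduces the first assertion to $\Lambda=\Lambda_0$, and we may take $V=\Lambda_0^\perp$. Then $W(\lambda)W(\nu)g=g_{x,\xi}$, so (15) is (5) and Theorem 1 applies. The same covariance now gives the second assertion. ∎

For $Z=(z_1,z_2,\zeta_1,\zeta_2)\in T^*\mathbb R^{2d}$ write $Z_1=(z_1,\zeta_1)$ and $Z_2=(z_2,-\zeta_2)$. Then $\Lambda'_{\pm\chi}=\{Z:Z_1=\pm\chi Z_2\}$. The transform used in [1, Section 5] is
$$
\mathcal T^\chi_GK(Z)=(2\pi)^{-d}e^{-i\sigma(\chi Z_2,Z_1)/2}\,(K,W(Z)G).
$$

**Corollary 3** ([1, Theorems 4.15 and 5.2]). *Let $\chi\in\mathrm{Sp}(d,\mathbb R)$, $K\in\mathscr S'(\mathbb R^{2d})$ and $G\in\mathscr S(\mathbb R^{2d})\setminus\{0\}$. The following are equivalent.*

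* *(i) $K\in K^m_\rho(\Lambda'_\chi)$.*
* *(ii) $K$ is the kernel of $\mu(\chi)b^w=(b\circ\chi^{-1})^w\mu(\chi)$ for some $b\in\Gamma^m_\rho(\mathbb R^{2d})$.*
* *(iii) For all $k$, $M$ and all constant vector fields $L_1,\dots,L_k$ tangent to $\Lambda'_\chi$,*
$$
|L_1\cdots L_k\mathcal T_G^\chi K(Z)|\lesssim\langle Z_1+\chi Z_2\rangle^{m-\rho k}\langle Z_1-\chi Z_2\rangle^{-M}.
$$

*Proof.* (i)⇔(ii). The kernel of $b^w$ is
$$
K_b(s,t)=(2\pi)^{-d}\int e^{i(s-t)\cdot\zeta}\,b\big(\tfrac{s+t}2,\zeta\big)\,d\zeta ,
$$
a partial inverse Fourier transform of $b$ followed by a linear change of variables. The kernel of $\mu(\chi)b^w$ is $Sb=(\mu(\chi)\otimes1)K_b$. Thus $S$ is a nonzero multiple of $\mu(\kappa)$ for some $\kappa\in\mathrm{Sp}(2d,\mathbb R)$.

Translating $b$ by $(y,\eta)$ replaces $K_b$ by $(W(y,\eta)\otimes W(y,-\eta))K_b$. Hence it replaces $Sb$ by $(W(\chi(y,\eta))\otimes W(y,-\eta))Sb$. This says that $\kappa(\mathbb R^{2d}\times\{0\})=\Lambda'_\chi$.

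By Theorem 1(d), $K^m_\rho(\mathbb R^{2d}\times\{0\})=\Gamma^m_\rho(\mathbb R^{2d})$. Corollary 2 now gives $S\,\Gamma^m_\rho=K^m_\rho(\Lambda'_\chi)$.

(i)⇔(iii). Write $Z=\lambda+\nu$ with $\lambda\in\Lambda'_\chi$ and $\nu\in V=\Lambda'_{-\chi}$. Then $Z_1=\lambda_1+\nu_1$ and $\chi Z_2=\lambda_1-\nu_1$. It follows that
$$
|Z_1+\chi Z_2|\asymp|\lambda|,\qquad|Z_1-\chi Z_2|\asymp|\nu|,\qquad\sigma(\chi Z_2,Z_1)=2\sigma(\lambda_1,\nu_1)=\sigma(\lambda,\nu).
$$
By (14), $\mathcal T^\chi_GK(Z)=(2\pi)^{-d}(K,W(\lambda)W(\nu)G)$. So (iii) is (15). ∎

### 4.2. The phase can be prescribed

**Corollary 4.** *For every phase $\varphi$, the map $a\mapsto K_{\varphi,a}$ sends $\Gamma^m_\rho(\mathbb R^{n+N})$ onto $I^m_\rho(\Lambda_\varphi)$.*

*Proof.* Only surjectivity remains to be shown. A substitution $\theta\mapsto A\theta+Bx$ with $A$ invertible preserves $\Lambda_\varphi$ and $\Gamma^m_\rho$. By the remark in Section 3.2, it may be carried out in (3).

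Diagonalize the Hessian of $\varphi$ in $\theta$ and complete the squares. This brings the phase to the form
$$
\varphi=\tfrac12Fx\cdot x+x\cdot R\theta+\tfrac12\sum_j\epsilon_jq_j^2,\qquad\epsilon_j=\pm1,
$$
where the fibre variables are now $(\theta,q)$. Nondegeneracy makes $R$ injective. Put $Y^\perp=\operatorname{Ran}R$ and use $R\theta$ as the new variable $\theta$. Then $\varphi=\varphi_0(x,\theta)+\frac12\sum_j\epsilon_jq_j^2$, and $\Lambda_\varphi$ is given by (4).

Let $u\in I^m_\rho(\Lambda_\varphi)$. By Theorem 1, $u=K_{\varphi_0,a_0}$ for some $a_0\in\Gamma^m_\rho$. With $p=(x,\theta)$ and principal square roots, put
$$
a(p,q)=a_0(p)\,e^{-|q|^2/(2\langle p\rangle^2)}\prod_j\Big(\frac{\langle p\rangle^{-2}-i\epsilon_j}{2\pi}\Big)^{1/2}.
$$
The product is a smooth function of $\langle p\rangle^{-2}\in[0,1]$, so it belongs to $\Gamma_1^0$. By (13), $a\in\Gamma^m_\rho$. The Gaussian integral gives
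$$
\int e^{\frac i2\sum_j\epsilon_jq_j^2}\,a(p,q)\,dq=a_0(p).
$$
Regularizing with a cutoff in $\theta$ alone, as the same remark permits, we obtain $K_{\varphi,a}=K_{\varphi_0,a_0}=u$. ∎
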